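\documentclass[a4paper,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\LL{\mathbb{L}}
\def\K{\mathcal{K}}\def\k{\mathbf{k}}
\def\cH{\mathcal{H}}\def\cO{\mathcal{O}}\def\cT{\mathcal{T}}
\def\f{\mathfrak{f}}\def\g{\mathfrak{g}}\def\n{\mathfrak{n}}
\def\hn{\widehat{\mathfrak{n}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Lower central series of graph products of cyclic groups of equal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every graph and every $q\ge2$, we determine the Lie ring associated with the lower central series of the graph product of copies of $\ZZ/q$. We give a formula for all lower central factors and show that the lower central series equals the integral dimension series. For free products, this solves the equal order case of a problem studied by Struik. For $q=2$, it proves a conjecture of Veryovkin and Vylegzhanin on right-angled Coxeter groups.
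\end{abstract}

\maketitle

\section{Introduction}

The lower central series $\gamma_1=G$, $\gamma_{n+1}=(\gamma_n,G)$ of a group $G$ defines a graded Lie ring $L(G)=\bigoplus_n\gamma_n/\gamma_{n+1}$. Let $\K$ be a flag simplicial complex with vertex set $[m]=\{1,\dots,m\}$. We study this Lie ring for the \emph{graph product}
$$G_q(\K):=\langle g_1,\dots,g_m\mid g_i^q=1;\ g_ig_j=g_jg_i\text{ for }\{i,j\}\in\K\rangle.$$
It is a free product if $\K$ is discrete, and a right-angled Coxeter group if $q=2$.

If the relations $g_i^q=1$ are omitted, the Lie ring has the same presentation as the group \cite{dk}. With torsion, new relations appear in high degrees. Struik \cite{struik} found normal forms in the nilpotent quotients of free products of cyclic groups when the class is small, and Magidin \cite{magidin} continued this work. Waldinger \cite{waldinger} and Gaglione \cite{gaglione} used commutator collection for free products with generators of prime order. For right-angled Coxeter groups, Veryovkin \cite{veryovkin} computed the first three factors. Veryovkin and Vylegzhanin \cite{vv} then constructed a surjection $N_\K[t]\to[L,L]$, where $N_\K$ is a Lie algebra whose enveloping algebra is the mod $2$ loop homology of the moment-angle complex. They conjectured that it is an isomorphism. As far as we know, a complete answer was not available for general right-angled Coxeter groups, nor for $\ZZ/4*\ZZ/4$.

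We use the method by which Vylegzhanin \cite{vyl} presented the loop homology of moment-angle complexes. If a Hopf algebra $A$ is free over a Hopf kernel $S$, then a small $A$-free resolution of the ground field is also $S$-free. So it computes $\Tor^S$, and hence locates the generators and relations of $S$. Our argument has the following steps.
\begin{enumerate}
\item Map the group into an algebra over a cyclotomic ring. This bounds the factors from below.
\item For a free product, linearise the problem using the commutator subgroup, and obtain a matching upper bound.
\item Compute $\Tor$ of a Hopf kernel to show that each edge of $\K$ adds only the obvious relation.
\item For prime $q$, compute $\Tor$ of a second Hopf kernel to split $[L,L]$ as a polynomial extension.
\end{enumerate}
Step (1) is a variant of the Magnus embedding, and the idea of giving $p$ a positive weight is due to Lazard \cite{lazard}. Step (2) uses nested commutators as in \cite{gptw,pv}. It also needs the augmentation quotients of $(\ZZ/q)^k$. These were studied in \cite{hales,ct}, and we prove directly what we need.

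\subsection{Main results}
The nilpotent quotients of $G_q(\K)$ are finite, so they are products of their Sylow subgroups. Hence $L(G_q(\K))$ is the direct sum of the Lie rings $L(G_{p^a}(\K))$ over the prime power factors $p^a$ of $q$. From now on $q=p^a$ and $\k=\mathbb F_p$.

Let $M$ be the monoid with generators $u_1,\dots,u_m$ and relations $u_iu_j=u_ju_i$ for $\{i,j\}\in\K$. Consider the ring
$$B:=(\ZZ/q)[M]\big/\big(p^{a-e}\,u_i(u_i-1)\cdots(u_i-p^e+1):\ i\in[m],\ 1\le e\le a\big).$$
For $s\ge1$, define integers $\nu_n(s)$ by $\nu_n(s)=0$ for $n<2$ and
\begin{equation}\label{eq:nu}
\prod_{n\ge2}(1-z^n)^{\nu_n(s)}=\sum_{\sigma\in\K}(-y)^{|\sigma|}(1+y)^{m-|\sigma|},\qquad y=z+\dots+z^{s-1}.
\end{equation}
Put $d_n(0):=0$. For $e\ge1$ and $\varphi=p^e-p^{e-1}$, put
\begin{equation}\label{eq:d}
d_n(e):=\nu_n(p^e)+\sum_{k\ge1}\big(\nu_{n-k\varphi}(p^e)-\nu_{n-k\varphi}(p^{e-1})\big).
\end{equation}

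\begin{thm}\label{thm:main}
Let $q=p^a$, $G=G_q(\K)$ and $L=L(G)$. Let $\bar g_i\in L_1$ be the class of $g_i$.
\begin{enumerate}
\item A homogeneous Lie polynomial $f$ with integer coefficients satisfies $f(\bar g_1,\dots,\bar g_m)=0$ in $L$ if and only if $f(u_1,\dots,u_m)=0$ in $B$.
\item For every $n\ge2$,
$$\gamma_n/\gamma_{n+1}\cong\bigoplus_{e=1}^a(\ZZ/p^{a-e+1})^{d_n(e)-d_n(e-1)}.$$
\item For every $n$, we have $\gamma_n=G\cap(1+I_G^n)$, where $I_G\subset\ZZ[G]$ is the augmentation ideal.
\end{enumerate}
\end{thm}

Since the $\bar g_i$ generate $L$, statement (1) determines the Lie ring completely. Let $\f\subset\k[M]$ be the Lie subalgebra generated by $u_1,\dots,u_m$. Let $N_\K\subset\f$ be the subalgebra generated by the commutators of length at least two in which every letter occurs fewer than $p$ times.

\begin{thm}\label{thm:prime}
Let $L=L(G_p(\K))$. For $n\ge2$, the map $c\mapsto c^{-p}$ induces a map $t:L_n\to L_{n+p-1}$. It makes $[L,L]$ a Lie algebra over $\k[t]$, and
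$$[L,L]\cong N_\K\otimes\k[t].$$
\end{thm}

For $p=2$, this is the conjecture of \cite{vv}. We do not treat generators whose orders are different powers of the same prime.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:tor} we compute the $\Tor$-modules, and in Section \ref{sec:lie} we apply them to auxiliary Lie algebras $\g_e$. The lower and upper bounds are proved in Sections \ref{sec:lower} and \ref{sec:upper}. Section \ref{sec:proofs} contains the proofs of both theorems and some examples.

\section{Preliminaries: algebra}\label{sec:prelim}

\subsection{Syllables}
Write $w\in M$ as $u_{i_1}^{n_1}\cdots u_{i_k}^{n_k}$ with all $n_j\ge1$ and $k$ minimal. This expression is unique up to transpositions of adjacent commuting \emph{syllables} $u_{i_j}^{n_j}$, see \cite{green}. The \emph{height} $h(w)$ is the largest exponent $n_j$, and $h(1)=0$. Put $M_s:=\{w:h(w)<s\}$.

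A syllable is \emph{final} if it can be moved to the right end. The final syllables commute, so
\begin{equation}\label{eq:final}
w=w'\prod_{i\in\sigma}u_i^{n_i},\qquad\sigma\in\K,
\end{equation}
where the product consists of all final syllables. Shortening or deleting final syllables does not merge any others.

\begin{lmm}\label{lmm:basis}
Let $R$ be a commutative ring. For $n\ge1$, let $b_n\in R[u]$ be monic of degree $n$ with $b_n(0)=0$. Then the elements $b_w:=b_{n_1}(u_{i_1})\cdots b_{n_k}(u_{i_k})$, $w\in M$, form a basis of $R[M]$. If $b_s$ divides $b_n$ for all $n\ge s$, then the $b_w$ with $h(w)\ge s$ span the ideal generated by $b_s(u_1),\dots,b_s(u_m)$.
\end{lmm}
\begin{proof}
Group the elements of $M$ by the sequence $(i_1,\dots,i_k)$, taken up to the allowed transpositions. This decomposes $R[M]$ into summands $(uR[u])^{\otimes k}$, which gives the first claim. Multiplication by $u_i$ either multiplies one tensor factor by $u$ or adds a new factor. So the tensors with a factor divisible by $b_s$ span an ideal.
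\end{proof}

In particular, $M_s$ is a basis of $R[M]/(f(u_1),\dots,f(u_m))$ whenever $f$ is monic of degree $s$ and $f(0)=0$.

\subsection{Truncated algebras}
Put $A_s:=\k[M]/(u_1^s,\dots,u_m^s)$ and $A_\infty:=\k[M]=U(\f)$. These algebras are graded by $\ZZ^m$, with $\deg u_i=\varepsilon_i$. Write $\f'=[\f,\f]$ and $D_i=\ad u_i$.

Let $s$ be a power of $p$, so that $D_i^s=\ad(u_i^s)$. Let $\n_s\subset\f'$ be the ideal of $\f$ generated by all $D_i^sy$, $y\in\f$. Put $N_s:=\f'/\n_s$.

\begin{lmm}\label{lmm:pbw}
\begin{enumerate}
\item We have $A_s\cong U(N_s)\otimes\k[u_1,\dots,u_m]/(u_1^s,\dots,u_m^s)$ as left $U(N_s)$-modules. In particular, $\Ker(\f'\to A_s)=\n_s$.
\item For $s>1$, the space $\hn_s:=\n_s\oplus\langle u_1^s,\dots,u_m^s\rangle$ is a Lie subalgebra of $A_\infty$. The algebra $A_\infty$ is a free left $U(\hn_s)$-module, and $\k\otimes_{U(\hn_s)}A_\infty=A_s$.
\end{enumerate}
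\end{lmm}
\begin{proof}
The elements $u_i^s$ are central in $U(\f/\n_s)$, and the quotient by them is $A_s$. So (1) follows from the Poincar\'e--Birkhoff--Witt theorem.

The space $\hn_s$ is stable under all $D_i$. Hence it is a subalgebra, and $\hn_sA_\infty$ is the two-sided ideal generated by the $u_i^s$. The ordered monomials in a basis of $\hn_s$ have as their symbols the monomials of $\mathrm{Sym}(\n_s)[u_1^s,\dots,u_m^s]$. Since $\mathrm{Sym}(\f)$ is free over this subring, (2) follows.
\end{proof}

\section{Tor-modules of Hopf kernels}\label{sec:tor}

\subsection{A resolution}
Let $2\le s\le\infty$. Let $W$ be the vector space with basis $\chi_\alpha$, where $\alpha\in\ZZ_{\ge0}^m$ and $\supp\alpha\in\K$. For $s=\infty$ we also require that all $\alpha_i\le1$. Put $\omega(2j)=js$ and $\omega(2j+1)=js+1$, so that $\omega(0)=0$ and $\omega(1)=1$ for every $s$. Define an $A_s$-linear differential on $A_s\otimes W$ by
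$$d\chi_\alpha:=\sum_{i\in\supp\alpha}(-1)^{\alpha_1+\dots+\alpha_{i-1}}\,u_i^{\omega(\alpha_i)-\omega(\alpha_i-1)}\otimes\chi_{\alpha-\varepsilon_i}.$$
For $m=1$ this is the usual minimal resolution $C$ of $\k$. Its part $C^{(n)}$ of internal degree $n\ge1$ is an acyclic complex with two basis elements.

\begin{prp}\label{prp:res}
The complex $A_s\otimes W$ is a free resolution of the left $A_s$-module $\k$.
\end{prp}
\begin{proof}
For $b\in M_s$, give $b\otimes\chi_\alpha$ the degree $b\prod_iu_i^{\omega(\alpha_i)}\in M$. The differential preserves it. Write $w\ne1$ as in \eqref{eq:final}. The part of degree $w$ is zero if $h(w')\ge s$, and is $\bigotimes_{i\in\sigma}C^{(n_i)}$ otherwise. So it is acyclic.
\end{proof}

\begin{crl}\label{crl:nu}
If $s$ is a power of $p$, the degree $n$ part of $N_s$ has dimension $\nu_n(s)$.
\end{crl}
\begin{proof}
For $s=1$ both are zero. For $s>1$ we have $\sum_{j\ge1}(-1)^jz^{\omega(j)}=-y/(1+y)$. By Proposition \ref{prp:res}, the Hilbert series of $A_s$ is the inverse of $\sum_{\sigma\in\K}(-y/(1+y))^{|\sigma|}$. Now apply Lemma \ref{lmm:pbw}(1).
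\end{proof}

\subsection{Restriction to Hopf kernels}
Let $S=U(\mathfrak s)\subset A$ be one of the two inclusions of Lemma \ref{lmm:pbw}, and let $V=\k\otimes_SA$ be the quotient algebra. Following \cite{vyl}, we view $A\otimes W$ as an $S$-free resolution and obtain
$$H_*(\mathfrak s;\k)=\Tor^S(\k,\k)=H_*(V\otimes W).$$
Under this isomorphism, left multiplication by $u_i\in V$ corresponds to the action induced by the derivation $D_i$. For $p=2$, the next proposition is \cite[(4.3)]{vyl}.

\begin{prp}\label{prp:torN}
The group $H_k(N_p;\k)_\alpha$ is zero if some $\alpha_i\ge p$. Otherwise it is the reduced homology $\widetilde H_{k-1}(\K_{\supp\alpha};\k)$ of the full subcomplex on $\supp\alpha$.
\end{prp}
\begin{proof}
Here $V$ is the truncated polynomial algebra. The part of $V\otimes W$ of multidegree $\alpha$ is the subcomplex of $\bigotimes_iC^{(\alpha_i)}$ given by the condition that the index of $\chi$ has support in $\K$. If $\alpha_i\ge p$, both basis elements of $C^{(\alpha_i)}$ contribute $i$ to this support. Then the acyclic complex $C^{(\alpha_i)}$ is a tensor factor. If $1\le\alpha_i<p$, then $C^{(\alpha_i)}$ is $u^{\alpha_i-1}\chi_1\mapsto u^{\alpha_i}\chi_0$. So in the remaining case we get the augmented simplicial chain complex.
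\end{proof}

\begin{prp}\label{prp:torn}
Let $r>1$ be a power of $p$.
\begin{enumerate}
\item The space $H_1(\hn_r;\k)$ has a basis indexed by the pairs $(w',i)$, where $w'\in M_r$ and no final letter of $w'$ commutes with $u_i$. The pair has the multidegree of $w'u_i^r$.
\item As an $\f$-module, $H_2(\hn_r;\k)$ is generated by classes of multidegrees $r\varepsilon_i+r\varepsilon_j$, where $\{i,j\}$ is an edge of $\K$.
\end{enumerate}
\end{prp}
\begin{proof}
Here $A=A_\infty$ and $V=A_r$. Decompose $V\otimes W$ by the degree $w\in M$, written as in \eqref{eq:final}. The part of degree $w$ is zero if $h(w')\ge r$. Otherwise it is the tensor product, over $i\in\sigma$, of the complexes $u^{n_i-1}\chi_1\mapsto u^{n_i}\chi_0$ with coefficients in $\k[u]/(u^r)$. Such a factor is acyclic for $n_i<r$ and zero for $n_i>r$. For $n_i=r$ it has one class, in homological degree one. Thus the homology has the basis
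$$w'\cdot\prod_{i\in\sigma}u_i^{r-1}\otimes\chi_\sigma,$$
where $w'\in M_r$ and the final syllables of $w'\prod_{i\in\sigma}u_i^r$ are exactly the $u_i^r$, $i\in\sigma$. The cases $|\sigma|=1,2$ give the two claims.
\end{proof}

\section{The Lie algebras $\g_e$}\label{sec:lie}

Whenever $e\ge1$ is fixed, we write $s=p^e$, $r=p^{e-1}$ and $\varphi=s-r$. Define
$$\cH_e:=\k[t][M]/(u_1^s-tu_1^r,\dots,u_m^s-tu_m^r),\qquad\deg u_i=1,\quad\deg t=\varphi.$$
By Lemma \ref{lmm:basis}, this algebra is free over $\k[t]$. In particular, a homogeneous element is zero if and only if it is zero modulo $t-1$. Let $\g_e$ be the image of $\f$ in $\cH_e$, and let $\mathfrak m\subset\g_e$ be the image of $\n_r$.

\begin{lmm}\label{lmm:ge}
The ideal $\mathfrak m$ is a free $\k[t]$-module, $t\mathfrak m$ is the image of $\n_s$, and $\mathfrak m/t\mathfrak m\cong\n_r/\n_s$. For $n\ge2$, the degree $n$ part of $\g_e$ has dimension $d_n(e)$.
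\end{lmm}
\begin{proof}
The ideal $\n_r$ is spanned by the elements $D_{j_1}\cdots D_{j_k}D_i^ry$. Since $tD_i^r=D_i^s$ on $\cH_e$, the space $t\mathfrak m$ is the image of $\n_s\subset\n_r$. So $\mathfrak m$ is a graded submodule of $\cH_e$, and it is free. We have $\cH_e/(t)=A_s$, so $\Ker(\f\to\g_e)\subset\n_s$ by Lemma \ref{lmm:pbw}(1). Hence $[\g_e,\g_e]/t\mathfrak m=N_s$ and $\mathfrak m/t\mathfrak m=\n_r/\n_s$. Corollary \ref{crl:nu} now gives \eqref{eq:d}.
\end{proof}

We use the superscript $0$ for objects associated with the discrete complex on $[m]$. Thus $\f^0$ is a free Lie algebra. Let $\mathfrak I\subset\f^0$ be the ideal generated by the $[u_i,u_j]$, $\{i,j\}\in\K$, and let $\mathfrak i$ be its image in $\g_e^0$.

\begin{lmm}\label{lmm:stable}
If $y\in\mathfrak k:=\mathfrak I\cap\n_r^0$, then $ty\in\mathfrak i$, the product being taken in $\g_e^0$.
\end{lmm}
\begin{proof}
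The elements with this property form an ideal of $\f^0$. If $r=1$, then $\mathfrak k=\mathfrak I$, and $t[u_i,u_j]=D_i^pu_j\in\mathfrak i$ for every edge. So let $r>1$.

Let $\mathfrak z\subset\mathfrak k$ be the ideal of $\f^0$ generated by
\begin{enumerate}
\item[(a)] the space $[\hn_r^0,\mathfrak I]$;
\item[(b)] the elements of $\n_r^0$ which involve only the two letters of an edge.
\end{enumerate}
These generators have the required property. For (a), use $t[x,y]=[tx,y]$, where $\ad(tx)$ preserves $\mathfrak i$. For (b), multiplication by $t$ gives a Lie polynomial of degree at least two in the same two letters. It remains to prove that $\mathfrak z=\mathfrak k$.

The ideal $\mathfrak k$ is the kernel of the surjection $\hn_r^0\to\hn_r$. So there is an exact sequence of multigraded $\f^0$-modules
$$H_2(\hn_r)\to\mathfrak k/[\hn_r^0,\mathfrak k]\to H_1(\hn_r^0)\to H_1(\hn_r)\to0.$$
By (a), $[\hn_r^0,\mathfrak k]\subset\mathfrak z$. By (b) and Proposition \ref{prp:torn}(2), the image of the first map lies in the image of $\mathfrak z$.

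The quotient of $H_1(\hn_r^0)$ by the image of $\mathfrak z$ is spanned by the classes $D_{j_1}\cdots D_{j_k}(u_i^r)$. By (a), such a class depends only on $i$ and $w'=u_{j_1}\cdots u_{j_k}\in M$. It is zero if $h(w')\ge r$, because $D_j^r$ is an inner derivation of $\hn_r^0$. By (b), it is also zero if a final letter of $w'$ commutes with $u_i$. By Proposition \ref{prp:torn}(1), this quotient has dimension at most that of $H_1(\hn_r)$ in each degree. So it maps isomorphically onto $H_1(\hn_r)$. Exactness now gives $\mathfrak k=\mathfrak z$.
\end{proof}

\begin{prp}\label{prp:edges}
The natural map $\g_e^0/\mathfrak i\to\g_e$ is an isomorphism.
\end{prp}
\begin{proof}
The map is surjective. Every element of $\mathfrak i\cap\mathfrak m^0$ lifts to $\mathfrak I$. The lift is zero in $A_r^0$, so it lies in $\n_r^0$ by Lemma \ref{lmm:pbw}(1). By Lemma \ref{lmm:stable}, multiplication by $t$ therefore descends to the image $\widetilde{\mathfrak m}$ of $\mathfrak m^0$ in $\g_e^0/\mathfrak i$.

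Let $x$ be a nonzero homogeneous element of least degree in the kernel. The Lie algebra $\g_e^0/\mathfrak i$ is a quotient of $\f$, and $x$ is zero in $A_s$. So $x$ lies in the image of $\n_s$, that is, $x=tx'$ with $x'\in\widetilde{\mathfrak m}$. Since $\cH_e$ has no $t$-torsion, $x'$ also lies in the kernel. This contradicts the choice of $x$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $G=G_q(\K)$ and $x_i=g_i-1$. Let $\Phi_{p^e}$ be the cyclotomic polynomial and $\zeta_e$ a root of it. For $n\ge0$, put
$$\cO_n:=\ZZ[\xi]\Big/\prod_{1\le e\le a,\ p^e>n}\Phi_{p^e}(\xi),\qquad\cO:=\cO_0,\qquad\pi:=\xi-1.$$
Each $\cO_n$ embeds in the product of the corresponding fields $\QQ(\zeta_e)$. So it has no $\pi$-torsion. Also, $\cO_n/\pi=\ZZ/p^{c}$, where $c$ is the number of factors.

Let $\Lambda$ be the $\cO$-subalgebra of $\prod_{e=1}^a\QQ(\zeta_e)[G_{p^e}(\K)]$ generated by the elements $U_i:=x_i/\pi$. Put
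$$b_n(u):=\prod_{l=0}^{n-1}\Big(u-\frac{\xi^l-1}{\xi-1}\Big)\in\cO[u].$$

\begin{prp}\label{prp:lambda}
We have $\Lambda=\bigoplus_{w\in M_q}\cO_{h(w)}\,b_w(U)$ and $\Lambda/\pi=B$. For $0\le j<a$, the map $f\mapsto p^jf$ identifies $\cH_{a-j}/(t-1)$ with $p^jB/p^{j+1}B$.
\end{prp}
\begin{proof}
In the $e$-th factor, $\pi^{p^e}b_{p^e}(U_i)=\prod_l(g_i-\zeta_e^l)=g_i^{p^e}-1$. So this factor is the quotient of $\QQ(\zeta_e)[M]$ by the elements $b_{p^e}(u_i)$. By Lemma \ref{lmm:basis}, the $b_w(U)$ with $h(w)<p^e$ form a basis of it, and the others vanish in it. This gives the decomposition of $\Lambda$.

Modulo $\pi$, the polynomial $b_n$ becomes $u(u-1)\cdots(u-n+1)$. If $p^e\le h(w)<p^{e+1}$, then $b_w$ has order $p^{a-e}$ in $\Lambda/\pi$, and $1$ has order $q$. These are exactly the relations defining $B$.

Finally, let $e=a-j$. The space $p^jB/p^{j+1}B$ has the basis $p^jb_w$, $h(w)<p^e$. By Lemma \ref{lmm:basis}, it is the quotient of $\k[M]$ by the elements $b_{p^e}(u_i)=(u_i^p-u_i)^{p^{e-1}}=u_i^{p^e}-u_i^{p^{e-1}}$.
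\end{proof}

The homomorphism $\ZZ[G]\to\Lambda$ maps $I_G^n$ into $\pi^n\Lambda$. Division by $\pi^n$ gives additive maps
\begin{equation}\label{eq:psi}
L_n\to I_G^n/I_G^{n+1}\to B,\qquad f(\bar g)\mapsto f(x)\mapsto f(u),
\end{equation}
where $f$ is a homogeneous Lie polynomial of degree $n$. The Lie ring $L$ is generated by the $\bar g_i$, and $qL=0$. So the rule $f\mapsto p^jf(\bar g)$ defines a surjection $\f\to p^jL/p^{j+1}L$, whose kernel is an ideal.

\begin{crl}\label{crl:lower}
For $0\le j<a$, the projection $\f\to\g_{a-j}$ factors through $p^jL/p^{j+1}L$.
\end{crl}
\begin{proof}
If $f$ is homogeneous and $p^jf(\bar g)\in p^{j+1}L$, then $p^jf(u)\in p^{j+1}B$. By Proposition \ref{prp:lambda}, $f$ is zero in $\cH_{a-j}/(t-1)$, hence in $\cH_{a-j}$.
\end{proof}

\section{The upper bound for free products}\label{sec:upper}

Let $I=x\ZZ[x]/((1+x)^q-1)$ be the augmentation ideal of $\ZZ[\ZZ/q]$. Filter $I^{\otimes k}$ by the subgroups $F^n$ spanned by the \emph{monomials} $x^{n_1}\otimes\dots\otimes x^{n_k}$ of degree $\sum n_i\ge n$, where all $n_i\ge1$. Note that $qF^n\subset F^{n+1}$ and $x^q\in pI$.

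\subsection{A relation in two variables}

\begin{lmm}\label{lmm:two}
Let $1\le e\le a$ and $j=a-e$. In $I\otimes I$, we have
$$p^j(x^s\otimes x^r-x^r\otimes x^s)\in p^{j+1}F^{s+r}+F^{s+r+1}.$$
\end{lmm}
\begin{proof}
We may localise at $p$. Let $R=\ZZ_{(p)}[(\ZZ/q)^2]$, with augmentation ideal $\mathfrak a=(x,y)$. Then $I\otimes I=xyR$ and $F^n=xy\,\mathfrak a^{n-2}$.

For $1\le c\le a$, the group $(\ZZ/p^c)^2$ has $\delta_c:=p^c+p^{c-1}$ cyclic subgroups of order $p^c$. Put $\delta_0=1$. Choose elements $h_l\in(\ZZ/q)^2$, $0\le l<\delta_a$, so that, for each $c\ge 1$, the first $\delta_c$ of them generate all these subgroups modulo $p^c$. Start with $h_0=1+x$ and $h_1=1+y$. Put $\Pi_l:=\prod_{k<l}(h_k-1)$.

Call a complex character \emph{new at $l$} if it is trivial on $h_l$ but on no earlier $h_k$. A character of order $p^c$ which is trivial on $h_l$ is trivial on $h_k$ exactly when $h_k$ and $h_l$ generate the same subgroup modulo $p^c$. So, for $\delta_c\le l<\delta_{c+1}$, the new characters are those of order greater than $p^c$ which are trivial on $h_l$. Their number is $\rho_l=q-p^c$. Also $\rho_0=q$. The rank of $R/\Pi_lR$ is $\sum_{k<l}\rho_k$.

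We claim that $R/\Pi_lR$ is torsion-free. Let $\bar R=R/p=\k[x,y]/(x^q,y^q)$. Let $\lambda_k\in\bar R$ be the linear part of $h_k-1$, and put $\bar\Pi_l=\prod_{k<l}\lambda_k$. Up to a nonzero scalar,
\begin{equation}\label{eq:lead}
\bar\Pi_{\delta_c}=(x^py-xy^p)^{p^{c-1}},\qquad c\ge1.
\end{equation}
For each $k$ there is a form $\theta$ of degree $\rho_k$, not divisible by $\lambda_k$, with $\theta\bar\Pi_k=0$ in $\bar R$. For $k=0$ take $y^q$, and for $1\le k<\delta_1$ take $x^{q-1}$. For $\delta_c\le k<\delta_{c+1}$ with $c\ge1$, take
$$\theta=\Big(\frac{x^{v}y-xy^{v}}{x^py-xy^p}\Big)^{p^{c-1}},\qquad v=p^{a-c+1}.$$
This has no linear factor over $\k$, since the numerator is squarefree. The module $\bar\Pi_k\bar R/\bar\Pi_{k+1}\bar R$ is cyclic over $\k[x,y]/(\lambda_k,\theta)$, so it has dimension at most $\rho_k$. Passing to leading forms, we get
$$\dim\bar R/\Pi_l\bar R\le\dim\bar R/\bar\Pi_l\bar R\le\sum_{k<l}\rho_k.$$
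The right side is the rank of $R/\Pi_lR$, which proves the claim.

Now take $l=\delta_e=s+r$. If $e=a$, then $\Pi_l=0$, because every character vanishes on it. If $e<a$, then $\Pi_lR/\Pi_{l+1}R$ is torsion-free, and its characters are those which are new at $l$. Choose $h$ so that $h$ and $h_l$ generate the group. The element $\sum_{k<p^j}h^{ks}$ vanishes at all these characters, so it annihilates the module. Its augmentation is $p^j$. In both cases $p^j\Pi_l\in\mathfrak a\Pi_l\subset F^{l+1}$. Now use \eqref{eq:lead}.
\end{proof}

\subsection{Free Lie rings}
Take $|J|-1$ copies of $I^{\otimes J}$ for each subset $J\subset[m]$ with $|J|\ge2$, and let $P$ be their direct sum. The tensor ring $T=T(P)$ is a direct sum of tensor powers of $I$, so it is filtered by $F^n$. Let $\LL\subset T$ be the free Lie ring on $P$. Let $F^n\LL$ be spanned by the iterated brackets of monomials of total degree at least $n$.

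\begin{prp}\label{prp:count}
We have $|\LL/F^n\LL|\le p^{\sum_{k<n}\sum_{e=1}^ad^0_k(e)}$, where $d^0_k(e)$ is the number \eqref{eq:d} for the discrete complex.
\end{prp}
\begin{proof}
\emph{Step 1: the tensor ring.} Let $\Lambda_+=\bigoplus_{0<n<q}\cO_nb_n$ be the ideal generated by $U$ in the ring $\Lambda$ for one vertex. Define $\cT$ in the same way as $T$, with $\Lambda_+$ in place of $I$ and with tensor products over $\cO$. The map $x\mapsto\pi U$ induces a ring homomorphism $T\to\cT$, which sends $F^n$ into $\pi^n\cT$.

We have $\cO_n\otimes_\cO\cO_{n'}=\cO_{\max(n,n')}$. So $\cT$ is a direct sum of modules $\cO_n$, indexed by words whose letters are tensor products of the $b_k$. The module attached to a word depends only on the set of its letters. In particular, $\cT$ has no $\pi$-torsion.

Fix $e=a-j$. Let $Y$ be the set of monomials of $P$ in which all exponents are less than $s$. As in Proposition \ref{prp:lambda}, we can identify $p^j(\cT/\pi)/p^{j+1}(\cT/\pi)$ with the free algebra $\k\langle Y\rangle$. Division by $\pi^n$ gives a map
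$$\psi:p^j\gr^nT/p^{j+1}\gr^nT\to\k\langle Y\rangle,\qquad\gr^nT:=F^n/F^{n+1}.$$
It sends $p^j$ times a monomial to the word obtained by reducing all exponents by the rule $x^s=x^r$.

Suppose that two monomials of degree $n$ give the same word. Then one is obtained from the other by repeatedly moving $\varphi$ from an exponent $\ge s$ to an exponent $\ge r$. By Lemma \ref{lmm:two}, such a move does not change the class in the source of $\psi$. Hence $\psi$ is injective. Its image $\Theta$ is spanned by the words of degree $n$, together with the words of degree $n-k\varphi$, $k\ge1$, which contain an exponent $\ge r$.

\emph{Step 2: Lie elements.} Put $E^n=\LL\cap F^n$. In a free associative ring, the Lie elements of a given multidegree form a direct summand. So the $\cO$-span of the Lie monomials in $\cT$ is a direct summand, compatible with the decomposition by multidegree in the letters. It follows that if the class of $z\in E^n$ lies in $p^j\gr^nT$, then $\psi(z)$ is a Lie element of $\k\langle Y\rangle$.

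Membership of a word in $\Theta$ depends only on its multidegree. So the Lie elements of $\Theta$ are spanned by the Lie monomials lying in $\Theta$. The generating function of $Y$ is
$$\sum_{|J|\ge2}(|J|-1)y^{|J|}=1-(1+y)^m+my(1+y)^{m-1},\qquad y=z+\dots+z^{s-1}.$$
By \eqref{eq:nu}, the free Lie algebra on $Y$ has dimension $\nu^0_k(s)$ in degree $k$. Similarly, the subalgebra generated by the letters with all exponents less than $r$ has dimension $\nu^0_k(r)$. Thus the Lie elements of $\Theta$ form a space of dimension $d_n^0(e)$. Letting $j$ run over $0,\dots,a-1$, we obtain
$$|E^n/E^{n+1}|\le p^{\sum_ed^0_n(e)}.$$

\emph{Step 3: $E^n=F^n\LL$.} Every Lie monomial in $\Theta$ is the reduction of a bracket of monomials of total degree $n$: if necessary, increase one exponent $\ge r$ by $k\varphi$. So, given $z$ as in Step 2, we can subtract an element of $F^n\LL$ and move its class into $p^{j+1}\gr^nT$. Hence $E^n=F^n\LL+E^{n+1}$. By iteration, $E^n=F^n\LL+E^{n'}$ for all $n'>n$.

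Now work in a fixed tensor power of $P$. We have $q^n\LL\subset F^n\LL$. Since $x^q\in pI$, we also have $F^{n'}\subset q^nT$ for large $n'$. Since $\LL$ is a direct summand of $T$, this gives $E^{n'}\subset q^n\LL\subset F^n\LL$.
\end{proof}

\subsection{The commutator subgroup}

\begin{prp}\label{prp:free}
If $\K$ is discrete, then the surjections $p^jL/p^{j+1}L\to\g_{a-j}$ of Corollary \ref{crl:lower} are isomorphisms.
\end{prp}
\begin{proof}
Let $\Gamma=\gamma_2(G)$. Its abelianisation $\bar\Gamma$ is a module over $\ZZ[(\ZZ/q)^m]$, on which $x_k$ acts by commutation with $g_k$. It is generated by the classes $c_{ij}=-c_{ji}$ of the commutators $(g_i,g_j)$. They satisfy
$$(1+g_i+\dots+g_i^{q-1})c_{ij}=0,\qquad x_kc_{ij}+x_ic_{jk}+x_jc_{ki}=0.$$
Let $J\subset[m]$, $j=\max J$ and $i\in J\setminus\{j\}$. The first relation shows that the formula
$$\bigotimes_{k\in J}x^{n_k}\mapsto\frac{\prod_{k\in J}x_k^{n_k}}{x_ix_j}\,c_{ij}$$
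defines a map $I^{\otimes J}\to\bar\Gamma$. By the second relation, the sum $P\to\bar\Gamma$ of these maps is surjective. The image of a monomial of degree $n$ is represented by an element of $\gamma_n(G)$.

We obtain a surjection $\LL\to L(\Gamma)$. In each degree of $L(\Gamma)$, the image of $F^n\LL$ is represented by elements of $\gamma_n(G)$. Filtering the nilpotent group $\Gamma/\gamma_n(G)$ by its lower central series, we get
$$\prod_{2\le k<n}|L_k|=|\Gamma/\gamma_n(G)|\le|\LL/F^n\LL|\le p^{\sum_{k<n}\sum_ed^0_k(e)}.$$
On the other hand, $|L_k|\ge p^{\sum_ed_k^0(e)}$ for all $k\ge2$, by Corollary \ref{crl:lower} and Lemma \ref{lmm:ge}. So equality holds throughout. In degree one the claim is clear.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e=a-j$. The group $G$ is a quotient of the free product, and the edge relations hold in $L$. By Proposition \ref{prp:free}, $p^jL/p^{j+1}L$ is a quotient of $\g_e^0/\mathfrak i$. By Proposition \ref{prp:edges} and Corollary \ref{crl:lower},
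\begin{equation}\label{eq:layers}
p^jL/p^{j+1}L\cong\g_{a-j},\qquad0\le j<a.
\end{equation}
Together with Lemma \ref{lmm:ge}, this proves (2).

Let $0\ne z\in L_n$. Write $z=p^jf(\bar g)$ with $j$ maximal. By \eqref{eq:layers}, $f$ is nonzero in $\cH_{a-j}$. By Proposition \ref{prp:lambda}, $p^jf(u)\ne0$ in $B$. So the composition \eqref{eq:psi} is injective, which proves (1). The first map in \eqref{eq:psi} is then injective for all $n$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Here $a=1$, and $L\cong\g_1$ by \eqref{eq:layers}. Since $\n_1=\f'$, Lemma \ref{lmm:ge} shows that $[L,L]=\mathfrak m$ is free over $\k[t]$, with $[L,L]/t=N_p$.

We first identify $t$. By the injectivity of \eqref{eq:psi}, an element of $G$ lies in $\gamma_n$ exactly when its image lies in $1+\pi^n\Lambda$. Let $c\in\gamma_n$, $n\ge2$, have the image $1+\pi^nz$. Since $p\equiv-\pi^{p-1}$ modulo $\pi^p$ and $pn\ge n+p$, the image of $c^{-p}$ is congruent to $1+\pi^{n+p-1}z$ modulo $\pi^{n+p}$. So $c^{-p}\in\gamma_{n+p-1}$, and its class has the same image in $B=\cH_1/(t-1)$ as the class of $c$. Hence its class is $t$ times the class of $c$.

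The generators and relations in a minimal multigraded presentation of $N_p$ correspond to bases of $H_1(N_p;\k)$ and $H_2(N_p;\k)$. By Proposition \ref{prp:torN}, their multidegrees $\alpha$ have all $\alpha_i<p$. The projection $\f'\to N_p$ is bijective in these multidegrees. So the lifts of the generators satisfy the relations, and they define a Lie algebra section $N_p\to\f'$. Its image is $N_\K$. The resulting map $N_\K\otimes\k[t]\to[L,L]$ of free graded $\k[t]$-modules is an isomorphism modulo $t$. Therefore it is an isomorphism.
\end{proof}

\subsection{Example: two cyclic groups of order four}
Let $G=\ZZ/4*\ZZ/4$. The right side of \eqref{eq:nu} is $1-y^2$. For $s=2$, the only nonzero exponent is $\nu_2(2)=1$, so $d_n(1)=1$ for all $n\ge2$. For $s=4$ and $n=2,\dots,7$, we find $\nu_n(4)=1,2,3,4,5,10$ and $d_n(2)=1,2,3,6,8,16$. Hence
$$\gamma_n/\gamma_{n+1}\cong\ZZ/4\oplus(\ZZ/2)^{c_n},\qquad c_2,\dots,c_7=0,1,2,5,7,15.$$

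\subsection{Example: right-angled Coxeter groups}
For $q=2$, the ring $B$ is generated over $\mathbb F_2$ by $m$ idempotents that commute along the edges of $\K$. For $n\ge2$, the factor $\gamma_n/\gamma_{n+1}$ is elementary abelian of rank $\nu_2(2)+\dots+\nu_n(2)$. If $\K$ is the boundary of a pentagon, the right side of \eqref{eq:nu} is $1-5z^2-5z^3+z^5$. So the first five factors have ranks $5,5,10,20,44$.

\begin{thebibliography}{99}
\bibitem{ct} S. Chang, G. Tang, \emph{A basis for augmentation quotients of finite abelian groups}, J. Algebra 327 (2011).
\bibitem{dk} G. Duchamp, D. Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum 45 (1992).
\bibitem{gaglione} A. M. Gaglione, \emph{Factor groups of the lower central series for special free products}, J. Algebra 37 (1975).
\bibitem{gptw} J. Grbi\'c, T. Panov, S. Theriault, J. Wu, \emph{The homotopy types of moment-angle complexes for flag complexes}, Trans. Amer. Math. Soc. 368 (2016).
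\bibitem{green} E. R. Green, \emph{Graph products of groups}, PhD thesis, University of Leeds, 1990.
\bibitem{hales} A. W. Hales, \emph{Stable augmentation quotients of abelian groups}, Pacific J. Math. 118 (1985).
\bibitem{lazard} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).
\bibitem{magidin} A. Magidin, \emph{Capability of nilpotent products of cyclic groups}, I and II, J. Group Theory 8 (2005) and 10 (2007).
\bibitem{pv} T. Panov, Ya. Veryovkin, \emph{Polyhedral products and commutator subgroups of right-angled Artin and Coxeter groups}, Sb. Math. 207 (2016).
\bibitem{struik} R. R. Struik, \emph{On nilpotent products of cyclic groups}, I and II, Canad. J. Math. 12 (1960) and 13 (1961).
\bibitem{veryovkin} Ya. Veryovkin, \emph{The associated Lie algebra of a right-angled Coxeter group}, Proc. Steklov Inst. Math. 305 (2019).
\bibitem{vv} Ya. Veryovkin, F. Vylegzhanin, \emph{The commutator subalgebra of the Lie algebra associated with a right-angled Coxeter group}, preprint.
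\bibitem{vyl} F. Vylegzhanin, \emph{Loop homology of moment-angle complexes in the flag case}, arXiv preprint, 2024.
\bibitem{waldinger} H. V. Waldinger, \emph{The lower central series of groups of a special class}, J. Algebra 14 (1970).
\end{thebibliography}

\end{document}
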